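# Poisson algebras of observables for nonlinear hyperbolic field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that equicausal functionals are closed under the Peierls bracket of a nonlinear normally hyperbolic field theory. Quasilinear theories, whose light cones depend on the field, are included. The completion of this algebra is a nuclear Poisson algebra with hypocontinuous bracket. The completed algebra also exists for Green-hyperbolic systems whose characteristics have varying multiplicity. We then prove, non-perturbatively, that the Koszul complex of the nonlinear field equation is exact in positive degrees, and we determine the on-shell ideal. This answers a question of Brunetti, Fredenhagen and Ribeiro.

## 1. Previous results and what is new

The main theorem of Brunetti, Fredenhagen and Ribeiro [BFR, §4.1] concerns a scalar field with normally hyperbolic Euler–Lagrange operator. It states that the microcausal functionals form a nuclear Poisson \*-algebra. The topology is not complete. The paper leaves two problems open:

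- whether every functional vanishing on solutions lies in the ideal generated by the field equation (§4.3);
- how to treat systems whose characteristics have varying multiplicity (§5).

Hawkins, Rejzner and Visser [HRV] showed that the theorem is false as stated, because the bracket of two microcausal functionals can be discontinuous. They introduced the smaller class of *equicausal* functionals. For **linear** field equations they proved closure under the bracket, exactness of the Koszul complex, and the time-slice axiom.

For field-dependent propagators, the results I know use other classes of functionals. Fredenhagen and Rejzner [FR, §5.3] require the first derivative to be a smooth section. Dabrowski [Da] constructs complete nuclear algebras of functionals whose derivatives are controlled as multilinear maps. Under hypotheses on the propagators, he obtains a hypocontinuous Poisson bracket as the difference of a retarded and an advanced product [Da, Prop. 24]. These two products do not exist separately on all equicausal functionals. For example, they diverge for the field integrated along a timelike curve in four dimensions.

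This paper proves the following.

1. Equicausal functionals form a Poisson algebra for **nonlinear** normally hyperbolic theories. In the quasilinear case the cones in the definition must be adapted to the field: with the spacetime light cones used in [BFR], the bracket is not even defined (§7.2).
2. The completion is a complete nuclear Poisson algebra. Its construction needs no propagation of singularities, and it applies to systems with characteristics of arbitrary multiplicity.
3. The nonlinear Koszul complex is exact in positive degrees, and a local time-slice property holds. The on-shell ideal is determined exactly. The question of [BFR, §4.3] has a positive answer under global solvability and a negative answer in general.

Uniformity over compact sets of configurations is the idea of [HRV]. Controlling derivatives as multilinear maps is the idea of [Da].

## 2. Setting and statements

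Let $(M,g)$ be globally hyperbolic of dimension $d$, with Cauchy temporal function $t$. For compact $K$ put $\hat K=J^+(K)\cap J^-(K)$.

Fix a real vector bundle over $M$ with a fibre metric. Let $\mathcal E$, $\mathcal D$ and $\mathcal D_K$ be its smooth sections with arbitrary support, compact support, and support in $K$. Configurations are real. Multilinear maps are extended to complex arguments. Smoothness on $\mathcal E$ means Michal–Bastiani smoothness, as in [BFR].

Let $\mathcal U\subset\mathcal E$ be open, and let $E:\mathcal U\to\mathcal E$ be the Euler–Lagrange operator of a smooth real Lagrangian density of finite order. Its linearization $P_\varphi=E^{(1)}[\varphi]$ is formally symmetric, of order $m$.

### 2.1 Hypotheses

**(G)** Each $P_\varphi$ has retarded and advanced Green operators $\Delta^\pm_\varphi$, with $\operatorname{supp}\Delta_\varphi^\pm f\subset J^\pm(\operatorname{supp}f)$. For each compact $K$, the maps $(\varphi,f)\mapsto\Delta^\pm_\varphi f$ are continuous from $\mathcal U\times\mathcal D_K$ to $\mathcal E$.

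Put $\Delta=\Delta^+-\Delta^-$. By [Bä, §§3–4], $\Delta^+$ and $\Delta^-$ are transposes of each other. They extend to inverses of $P_\varphi$ on smooth or distributional sections with past compact, respectively future compact, support.

**(C)** There are fibrewise convex cones $V_\varphi\subset T^*M$ such that:

- $V_\varphi\cap-V_\varphi$ is the zero section;
- $\{(\varphi,\xi):\xi\in V_\varphi\}$ is closed in $\mathcal U\times T^*M$;
- the principal symbol of $P_\varphi$ is invertible outside $V_\varphi\cup-V_\varphi$.

**(S)** For each $\varphi_0\in\mathcal U$, compact $K$ and $T<\infty$, there are smooth maps $S^\pm$ from a neighbourhood of $(\varphi_0,0)$ in $\mathcal U\times\mathcal D_K$ to $\mathcal U$ such that
$$S^\pm(\varphi,0)=\varphi,\qquad \operatorname{supp}\big(S^\pm(\varphi,f)-\varphi\big)\subset J^\pm(K),$$
$$E(S^\pm(\varphi,f))=E(\varphi)+f\quad\text{on }\{\pm t<T\}.$$

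We have two classes of examples in mind.

**(NH)** The Lagrangian is of first order, and $P_\varphi$ has scalar principal part $\hat g_\varphi^{\mu\nu}\nabla_\mu\nabla_\nu$. Here $\hat g_\varphi$ is a Lorentzian metric whose timelike vectors are $g$-timelike. For scalar fields this is the hypothesis of [BFR].

**(W)** $M$ is Minkowski space, $\varphi$ is $\mathbb R^N$-valued, and the Lagrangian is $\frac12|\partial_t\varphi|^2-W(x,\varphi,\nabla\varphi)$. The Hessian $W_{pp}$ with respect to the spatial gradient satisfies $0<W_{pp}\le1$ as a quadratic form. Nothing is assumed about the multiplicity of the characteristics.

**Proposition 1.** *Each of (NH) and (W) implies (G), (C) and (S). Under (NH) one can take for $V_\varphi$ the cone of $\hat g_\varphi$-causal covectors containing $dt$.*

For semilinear equations this cone does not depend on $\varphi$. Proposition 1 is proved in §7.1.

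### 2.2 Two classes of functionals

For a closed cone $\Gamma$, let $\mathcal D'_\Gamma$ be the space of distributions with wavefront set in $\Gamma$. A subset is bounded in $\mathcal D'_\Gamma$ if it is bounded in $\mathcal D'$ and its localized Fourier transforms decrease rapidly, uniformly, away from $\Gamma$. For $\sigma=\pm$, a **$\sigma$-probe at $\varphi$** is a sequence of *smooth* sections that is bounded in $\mathcal D'_{\sigma V_\varphi}$. A sequence is a probe of both signs exactly when it is bounded in $\mathcal E$.

A **base** is a compact metrizable space $C$ with a continuous map $c\mapsto\varphi_c\in\mathcal U$. A **$k$-form** over $C$ is an equicontinuous family $(T_c)_{c\in C}$ of $k$-linear maps $\mathcal E^k\to\mathbb C$. A **$k$-operator** is such a family of maps $\mathcal E^k\to\mathcal E$. No continuity in $c$ is required.

Define $WF_c(T)$ from the Schwartz kernels as follows. A covector is not in $WF_c(T)$ if the localized Fourier transforms of $T_{c'}$ decrease rapidly on a fixed conic neighbourhood of it, uniformly for $c'$ in a fixed neighbourhood of $c$. As usual for kernels, we reverse the signs of the input covectors.

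**Definition.**

- $T$ is **b-admissible** if the following holds whenever $c_n\to c$ and $(u_{1,n}),\dots,(u_{k,n})$ are probes at $\varphi_c$ of a common sign $\sigma$. The sequence $T_{c_n}(u_{1,n},\dots,u_{k,n})$ is bounded if $T$ is a form, and is a $\sigma$-probe at $\varphi_c$ if $T$ is an operator.
- A form is **ec-admissible** if, for all $c$ and $\sigma$, no element of $WF_c(T)$ has all its input covectors in $\sigma V_{\varphi_c}$. An operator is ec-admissible if every such element has its output covector in $\sigma V_{\varphi_c}\setminus0$.

For $\bullet\in\{b,ec\}$, let $\mathcal F_\bullet$ be the space of smooth $F:\mathcal U\to\mathbb C$ such that all the forms $F^{(k)}[\varphi_c]$ are $\bullet$-admissible over every base.

If $V$ is the fixed light cone, then $\mathcal F_{ec}$ is the equicausal class of [HRV]. This follows from compactness of $C$ and the description of equicontinuous sets in [BDH, Lemma 5.3].

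The *support* of $F$ is the closure of $\bigcup_\varphi\operatorname{supp}F^{(1)}[\varphi]$. For convex $\mathcal U$ this is the support used in [BFR]. A *local* functional is one of the form $\int\ell(x,j^r\varphi)$, with $\ell$ smooth and compactly supported in $x$.

**Theorem A.** *Assume (G) and (C).*

*(a) $\mathcal F_{ec}\subset\mathcal F_b$. Both contain the local functionals and are closed under smooth functions of finitely many elements. The Peierls bracket*
$$\{F,G\}(\varphi)=F^{(1)}[\varphi]\big(\Delta_\varphi G^{(1)}[\varphi]\big)$$
*makes $\mathcal F_b$ a Poisson \*-algebra. If $F$ and $G$ are supported in a compact set $K$, then $\{F,G\}$ is supported in $\hat K$.*

*(b) Under (NH), $\mathcal F_{ec}$ is a Poisson subalgebra.*

*(c) With the topology of §5, $\mathcal F_b$ is complete and nuclear. The product is jointly continuous, the involution is continuous, and the bracket is hypocontinuous. Smooth functions of finitely many smeared fields are dense, so $\mathcal F_b$ is the completion of $\mathcal F_{ec}$.*

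In particular, the compactly supported functionals form Poisson subalgebras. The elements of $\mathcal F_b$ supported in a fixed compact set $K=\hat K$ form a complete nuclear one.

### 2.3 The Koszul complex

Let $\mathcal K^p_\infty$ be the space of smooth maps $X[\varphi](\omega_1,\dots,\omega_p)$ from $\mathcal U\times\mathcal E^p$ to $\mathbb C$ that are multilinear and alternating in the $\omega_i$. For $\bullet\in\{b,ec\}$, let $\mathcal K^p_\bullet$ be the subspace on which each $\varphi$-derivative $X^{(k)}$, $k\ge0$, is an admissible $(k+p)$-form over every base. Thus $\mathcal K^0_\bullet=\mathcal F_\bullet$. Put
$$(\delta X)[\varphi](\omega_2,\dots,\omega_p)=X[\varphi](E(\varphi),\omega_2,\dots,\omega_p).$$
The on-shell ideal of [BFR] consists of the microcausal elements of $\delta\mathcal K^1_\infty$.

**Theorem B.** *Assume (G) and (S), and consider any of the following cases:*

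- *$\bullet=\infty$;*
- *$\bullet=b$, and (C) holds with $V$ independent of $\varphi$;*
- *$\bullet=ec$, and both (NH) and (C) hold with $V$ independent of $\varphi$.*

*(a) The complex $(\mathcal K_\bullet,\delta)$ is exact in every degree $p\ge1$.*

*(b) A functional $F\in\mathcal K^0_\bullet$ lies in $\delta\mathcal K^1_\bullet$ if and only if it satisfies the following condition.*

> *(N) For every solution $\varphi_0\in\mathcal U$ there are a neighbourhood $\mathcal O$ of $\varphi_0$ and a compact $K\subset M$ such that $F(\varphi)=0$ whenever $\varphi\in\mathcal O$ and $E(\varphi)=0$ on $K$.*

*(c) If (S) holds with $T=\infty$, then (N) is equivalent to the vanishing of $F$ on all solutions. This equivalence fails for $\Box\varphi+\varphi^2=0$ on $\mathbb R\times\mathbb T^{d-1}$.*

*(d) Let $a<b$ and $F\in\mathcal K^0_\bullet$. On some neighbourhood of any given solution, $F$ is congruent modulo $\delta\mathcal K^1_\bullet$ to a functional of the same class supported in $\{a\le t\le b\}$.*

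All three cases apply to semilinear normally hyperbolic theories. For field-dependent cones, Theorem B is claimed only for $\bullet=\infty$, which is the case needed for the question in [BFR].

## 3. The calculus of admissible families

We use the following result of [BDH, §§4–6]. Under Hörmander's wavefront conditions, tensor product, pull-back, multiplication and proper push-forward map bounded subsets of the spaces $\mathcal D'_\Gamma$ to bounded subsets, with the usual output cones.

Hörmander's rules therefore hold for $WF_c$. Indeed, $WF_c$ is the decreasing intersection of the uniform wavefront sets over neighbourhoods of $c$. The rules pass to this intersection because cosphere bundles over compact sets are compact.

### 3.1 Green operators do not mix the two cones

Let $(w_n)$ be bounded in $\mathcal D'$. Call it **$s$-regular** at $\xi\ne0$ if $\limsup_n\|Aw_n\|_{H^s}<\infty$ for some compactly supported pseudodifferential operator $A$ of order $0$ that is elliptic at $\xi$. Call it **regular** at $\xi$ if this holds for every $s$; the operator $A$ may depend on $s$.

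Microlocal partitions of unity and elliptic parametrices give three standard facts.

- A bounded sequence in $\mathcal D'$ consisting of smooth sections is a $\sigma$-probe at $\varphi$ if and only if it is regular outside $\sigma V_\varphi$.
- A bounded sequence of pseudodifferential operators of order $m$ turns $s$-regularity at $\xi$ into $(s-m)$-regularity at $\xi$.
- If $\varphi_n\to\varphi$, $\xi\notin V_\varphi\cup-V_\varphi$, and $(P_{\varphi_n}w_n)$ is $s$-regular at $\xi$, then $(w_n)$ is $(s+m)$-regular at $\xi$. This holds because the parametrix symbols are bounded for large $n$.

In Lemmas 2 and 3, $\varphi_n\to\varphi$, $V=V_\varphi$, and $(f_n)$ is a bounded sequence of distributions supported in a compact set $K$. Both lemmas also hold with $V$ and $-V$ exchanged.

**Lemma 2.** *If $(f_n)$ is regular on $-V\setminus0$, so are the sequences $(\Delta^\pm_{\varphi_n}f_n)$.*

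*Proof.* We treat $w_n=\Delta^+_{\varphi_n}f_n$. This sequence is supported in $J^+(K)$, and it is bounded in $\mathcal D'$ by (G) and transposition.

Fix $x_0\in J^+(K)$, $r\in\mathbb N$ and $T>t(x_0)+1$. Let $Z=J^+(K)\cap\{t\le T\}$, and let $K'$ be a compact neighbourhood of $Z$. By (G) and density there is an $s$ such that, for large $n$, the operators $\Delta^+_{\varphi_n}$ are uniformly bounded from $H^s$ sections supported in $K'$ to $H^r$ near $x_0$.

The set $\Omega$ on which $(f_n)$ is $s$-regular is open and contains $-V\setminus0$. Choose a pseudodifferential operator $Q$ of order $0$ such that:

- its kernel is supported in $K'\times K'$;
- its microsupport lies in $\Omega\setminus V$;
- it equals the identity microlocally near the part of $-V\setminus0$ over $Z$.

Put $h_n=P_{\varphi_n}Qw_n$. We claim that $(h_n)$ is $s$-regular at every $\xi$ over $\{t\le T\}$. This is clear if $\xi$ is outside the microsupport of $Q$, or lies over a point outside $J^+(K)$. If $\xi\in-V$ lies over $Z$, then $h_n-f_n=P_{\varphi_n}(Q-1)w_n$ is regular at $\xi$, and the claim follows. In the remaining case $\xi\in\Omega\setminus(V\cup-V)$. Then $(w_n)$ is $(s+m)$-regular at $\xi$ by ellipticity, and the claim follows again.

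Let $\theta(t)$ equal $1$ for $t\le T-1$ and $0$ for $t\ge T$. By the claim, $\limsup\|\theta h_n\|_{H^s}<\infty$. Since $Qw_n$ has compact support, $Qw_n=\Delta^+_{\varphi_n}h_n$. On $\{t<T-1\}$ this equals $\Delta^+_{\varphi_n}\theta h_n$. So $Qw_n$ is eventually bounded in $H^r$ near $x_0$. Hence $(w_n)$ is $r$-regular on $-V\setminus0$ over $x_0$. ∎

**Lemma 3.** *Suppose that $f_{n_j}(u_j)$ is bounded whenever $n_j\to\infty$ and $(u_j)$ is a $+$-probe at $\varphi$. Then $(f_n)$ is regular on $-V\setminus0$.*

*Proof.* Fix $\xi\in-V\setminus0$, an index $s$, and a compact neighbourhood $K_1$ of the base point of $\xi$. Choose compactly supported operators $B_1,B_2,\dots$ of order $0$ whose microsupports miss $V$ and whose elliptic sets cover the complement of $V$. Put
$$q_j(u)=\|u\|_{H^{-s}}+\sum_{i\le j}\|B_iu\|_{H^j}.$$

There is a $j$ such that $|f_n(u)|\le j\,q_j(u)$ for all $n\ge j$ and $u\in\mathcal D_{K_1}$. Otherwise we could find $n_j\ge j$ and $u_j$ with $q_j(u_j)=1$ and $|f_{n_j}(u_j)|>j$. Then $(u_j)$ would be a $+$-probe, contrary to the hypothesis.

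Since $-\xi\in V$, we can choose $A$ elliptic at $\xi$, with kernel supported in $K_1\times K_1$, such that $B_iA^t$ is smoothing for all $i\le j$. Then $q_j(A^tu)\le C\|u\|_{H^{-s}}$. Hence $\|Af_n\|_{H^s}\le C'$ for $n\ge j$. ∎

### 3.2 Uniform wavefront sets of the propagators

Assume (NH). Let $\mathcal R^0_\varphi$ be the set of pairs of nonzero covectors lying on a common null bicharacteristic of $\hat g_\varphi$. Let $\mathcal R_\varphi$ be its union with $\{(\xi,\xi):\xi\ne0\}$.

**Lemma 4.** *Over any base, $WF_c(\Delta^\pm)\subset\mathcal R_{\varphi_c}$ and $WF_c(\Delta)\subset\mathcal R^0_{\varphi_c}$.*

*Proof.* Both relations are closed jointly in $\varphi$ and the nonzero pair of covectors. To see this, note that null geodesics joining points of a compact set $K$ stay in $\hat K$. Parametrized by $t$, the bicharacteristics satisfy $|\dot\xi|\le C|\xi|$, locally uniformly in $\varphi$. Closedness then follows from continuous dependence for ordinary differential equations.

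We treat $\Delta^+$. Take a cutoff and a closed cone of directions which together miss $\mathcal R_{\varphi_c}$. They also miss $\mathcal R_{\varphi_{c'}}$ for all $c'$ in a compact neighbourhood $C'$ of $c$. Let $p$ be any of the associated rapid-decay seminorms. We must show that $p(\Delta^+_{\varphi_{c'}})$ is bounded on $C'$. Suppose instead that $p(\Delta^+_{\varphi_n})\to\infty$, where $\varphi_n\to\varphi$ in the image of $C'$.

Choose $\rho,\tilde\rho\in C_c^\infty((\frac12,1);[0,1])$ with $\rho\ne0$ and $\tilde\rho=1$ near $\operatorname{supp}\rho$. Put $\rho_n(z)=2^{-n^2}\rho(2^nz)$. After passing to a subsequence, we may assume that
$$p(\Delta^+_{\varphi_n})\ge n\|\rho_n\|_{L^2}^{-2},\tag{1}$$
and that $\gamma(z)=\varphi+\sum_n\tilde\rho(2^nz)(\varphi_n-\varphi)$ is a smooth curve in $\mathcal U$. This is a variant of the curve lemmas in [KM]. On $\mathbb R\times M^2$ define
$$U(z,x,y)=\sum_n\rho_n(z)\,\Delta^+_{\varphi_n}(x,y).$$

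The kernels $\Delta^+_{\varphi_n}$ are bounded in $\mathcal D'$. So each localized Fourier transform of $U$ is $O(\langle\zeta\rangle^{-N}\langle(\xi,\eta)\rangle^{r})$ for all $N$, with $r$ fixed, where $\zeta$ is dual to $z$. Hence $\zeta=0$ on $WF(U)$.

Applying $P_{\gamma(z)}$ to $U$, in either $x$ or $y$, gives $\sum_n\rho_n(z)\,\delta(x,y)$. We use the propagation theorem for operators with real scalar principal symbol [Hö, Thm 26.1.1; De, Thm 4.2]. It says that, outside the wavefront set of the right-hand side, $WF(U)$ is characteristic and invariant under the Hamilton flow.

Consider a point of $WF(U)$ with $\xi\neq0$ that is not conormal to the diagonal. Then $\xi$ is null. Towards the past, its $x$-bicharacteristic leaves $J^+(y)$, and hence leaves $\operatorname{supp}U$. It must therefore meet the conormal bundle of the diagonal. Points with $\eta\ne0$ are treated symmetrically. Thus, over each $z$, the wavefront set of $U$ lies in $\mathcal R_{\gamma(z)}$.

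It follows that, after a cutoff near $z=0$, the localized Fourier transform of $U$ decreases rapidly for $(\xi,\eta)$ in the cone of $p$ and arbitrary $\zeta$. The $\rho_n$ are bounded in $L^1$ and have disjoint supports. Integrating $U$ against $\rho_n$ therefore shows that $\|\rho_n\|^2_{L^2}\,p(\Delta^+_{\varphi_n})$ is bounded for large $n$. This contradicts (1).

The proof for $\Delta^-$ is the same. For $\Delta$, use the difference of the two distributions $U$. It is annihilated by $P_{\gamma(z)}$, so only null covectors occur. ∎

### 3.3 The rules

**Proposition 5.** *Every ec-admissible form is b-admissible. The following rules hold for both notions, provided (NH) is assumed in the ec versions of (3) and (4).*

1. *Admissibility is preserved by sums, permutations of arguments, tensor products of forms, and substitution of an operator into one argument of a form or operator. Bounded families of numbers or smooth sections are admissible.*
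2. *Multilinear differential operators of fixed order with coefficients bounded in $C^\infty$ are admissible. So are the integrals of such scalar expressions, if the coefficients have a common compact support.*
3. *For $\chi\in C_c^\infty(M)$, the operators $\Delta^\pm_{\varphi_c}\chi$ are admissible.*
4. *If $T$ is an admissible $(k+1)$-form, then $\Delta_{\varphi_c}T_c(u_1,\dots,u_k,\cdot)$ is a smooth section and defines an admissible $k$-operator.*
5. *Suppose $V$ is independent of $\varphi$. If $T_{c,s}$ is an admissible form over $C\times[0,1]$, continuous in $s$, then $\int_0^1T_{c,s}\,ds$ is admissible.*

*Proof.* A tensor product of $\sigma$-probes is bounded in $\mathcal D'_{(\sigma V)^k}$. By [BDH], its pairing with an ec-admissible form is bounded. This proves the first assertion.

*The b case.* Rule 1 is immediate. Rule 2 holds because $V$ is convex and $V\cap-V=0$, so that multiplication is bounded on $\mathcal D'_{\sigma V}$. Rule 3 follows from Lemma 2 on $-\sigma V$ and from ellipticity outside $V\cup-V$.

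For rule 4, insert $\sigma$-probes and put $f_n=T_{c_n}(u_{1,n},\dots,u_{k,n},\cdot)$. These distributions are bounded and have a common compact support. By Lemmas 3 and 2, $(\Delta_{\varphi_{c_n}}f_n)$ is regular on $-\sigma V\setminus0$. It is regular outside $V\cup-V$ because $P\Delta=0$.

If the inputs are bounded in $\mathcal E$, both signs apply, and the output is regular everywhere. Constant sequences then show that each output is smooth. Arbitrary sequences show that the operators are uniformly bounded on bounded sets, hence equicontinuous. For general $\sigma$-probes the output is now a $\sigma$-probe.

For rule 5, bound the $n$-th integral by the modulus of its integrand at some point $s_n$, and pass to subsequences on which $s_n$ converges.

*The ec case.* In rule 1 only substitution needs comment. The inner operator has no wavefront element with all inputs zero, since its output would lie in both $V\setminus0$ and $-V\setminus0$. So Hörmander's composition rule applies.

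An element of the composite wavefront set arises from an element $(\xi;\eta)$ for the inner operator and an element for the outer map with inputs $(\xi,\eta')$. Either may be zero, but not both. Suppose all entries of $\eta$ and $\eta'$ lie in $\sigma V$. Then either the inner element is zero or $\xi\in\sigma V\setminus0$. In both cases the outer element is nonzero and has all its inputs in $\sigma V$. Admissibility of the outer map gives the claim.

In rule 2 the kernels are uniformly conormal to the diagonal. A sum of covectors in $\sigma V$, not all zero, lies in $\sigma V\setminus0$.

Rule 3 follows from Lemma 4. A null bicharacteristic is connected, so it stays in one of $V\setminus0$ and $-V\setminus0$.

In rule 4, smoothness and equicontinuity follow from the b case. By Lemma 4 the kernels can be composed. An element $(\xi;\eta)$ of the result comes from $(\eta,-\xi')\in WF_c(T)$, where either $\xi=\xi'=0$ or $(\xi,\xi')\in\mathcal R^0_{\varphi_c}$. If $\eta\in(\sigma V)^k$, then $-\xi'\notin\sigma V$. So $\xi'$ is nonzero and null, and it lies in $\sigma V$. Hence $\xi\in\sigma V\setminus0$.

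Rule 5 follows from compactness of $[0,1]$. ∎

Admissibility of an operator $T$ is local in the output: it suffices to check $\rho T$ for all $\rho\in C_c^\infty(M)$.

## 4. Proof of Theorem A(a) and (b)

The inclusion $\mathcal F_{ec}\subset\mathcal F_b$ is part of Proposition 5. Rules 1 and 2 and Faà di Bruno's formula give the assertions on local functionals and smooth functions. Complex conjugation exchanges the two signs, so it preserves both classes.

### 4.1 Two tools

*Finite-rank operators.* Take a locally finite partition of unity $(\chi_i)$ on $M$, and a locally finite family of cutoffs $\chi_i'$ equal to $1$ on $\operatorname{supp}\chi_i$. Let each $\chi_i'$ be supported in a trivializing chart, viewed as part of a fixed torus. Let $(\psi_l)$ be a real even dyadic partition of unity in frequency. Put
$$\Pi_{il}=\chi_i'\,\psi_l(D)\,\chi_i,\qquad J_j=\sum_{i,l\le j}\Pi_{il}.$$
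The rank of $\Pi_{il}$ is at most $C2^{dl}$, and $J_j\to1$ uniformly on bounded subsets of $\mathcal E$.

The families $\{J_j\}$ and $\{2^{i+(d+1)l}\Pi_{il}\}$ are uniformly properly supported. They are locally bounded as pseudodifferential operators of orders $0$ and $d+1$. Each family therefore maps a bounded subset of $\mathcal E$, or of $\mathcal D'_\Gamma$, into a bounded subset of the same space.

*Partitions of unity on $\mathcal U$* (as in [BFR, §4.2]). Composing squared local Sobolev seminorms with cutoff functions gives bump functionals in $\mathcal F_{ec}$ supported in arbitrarily small neighbourhoods. Since $\mathcal U$ is Lindelöf, any open cover admits countably many subordinate bumps $\beta_j$ such that the interiors of the sets $\{\beta_j=1\}$ cover $\mathcal U$. Then
$$\varrho_j=\beta_j\prod_{i<j}(1-\beta_i)$$
is a subordinate locally finite partition of unity in $\mathcal F_{ec}$. Each $\varrho_j$ vanishes outside a subset of $\mathcal U$ that is closed in $\mathcal E$.

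### 4.2 Hamiltonian vector fields

The resolvent identity
$$\Delta^\pm_\psi-\Delta^\pm_\varphi=-\Delta^\pm_\psi(P_\psi-P_\varphi)\Delta^\pm_\varphi$$
and (G) show that $(\varphi,f)\mapsto\Delta^\pm_\varphi f$ is smooth on $\mathcal U\times\mathcal D_K$.

Let $\chi\in C_c^\infty(M)$ equal $1$ near $\hat K$. For nonempty $I\subset\{1,\dots,k\}$ define the formally symmetric operator
$$W_Iv=\chi\,E^{(|I|+1)}[\varphi]\big((\chi u_i)_{i\in I},\chi v\big).$$
Between sections supported in $K$ we have
$$D^k\Delta^\pm(u_1,\dots,u_k)=\sum(-1)^l\,\Delta^\pm W_{I_1}\Delta^\pm\cdots W_{I_l}\Delta^\pm,$$
where the sum runs over ordered partitions $(I_1,\dots,I_l)$ of $\{1,\dots,k\}$. The cutoffs are harmless because each vertex is confined to $\hat K$. Telescoping, as in [BFR, §3.2], gives
$$D^k\Delta(u_1,\dots,u_k)=\sum(-1)^l\sum_{i=0}^l(\Delta^-W_{I_1})\cdots(\Delta^-W_{I_i})\,\Delta\,(W_{I_{i+1}}\Delta^+)\cdots(W_{I_l}\Delta^+).\tag{2}$$

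For a smooth functional $G$, put $X_G(\varphi)=\Delta_\varphi G^{(1)}[\varphi]\in\mathcal D'$. Its pairing with $h\in\mathcal D$ is $-G^{(1)}[\varphi](\Delta_\varphi h)$, which is smooth in $\varphi$. So $X_G$ has weak derivatives $X_G^{(k)}$ of all orders.

**Lemma 6.** *Let $G_c$ be smooth functionals such that all the forms $G_c^{(j)}[\varphi_c]$ are admissible. In the ec case assume (NH). Then all the $X_{G_c}^{(k)}[\varphi_c]$ are admissible operators. For $G\in\mathcal F_b$, the map $X_G:\mathcal U\to\mathcal E$ is smooth.*

*Proof.* Fix $k$ and localize the output. Choose $K$ whose interior contains the output region and the supports of the forms involved. By Leibniz's rule, $X^{(k)}_{G_c}$ is a finite sum of terms of the type in (2), each applied to some $G_c^{(|J|+1)}(u_J,\cdot)$.

By transposition, the distribution standing to the right of $\Delta$ is
$$h\longmapsto G_c^{(|J|+1)}\big(u_J,\ \Delta^-W_{I_l}\cdots\Delta^-W_{I_{i+1}}h\big).$$
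By rules 1–3, this is an admissible form in all its arguments. By rule 4, applying $\Delta$ gives an admissible operator. The factors on the left preserve admissibility, again by rules 1–3.

Now let $G\in\mathcal F_b$. Along a convergent sequence of arguments, $X_G^{(k)}[\varphi](u_1,\dots,u_k)$ is bounded in $\mathcal E$ and converges in $\mathcal D'$. Since $\mathcal E$ is a Montel space, it converges in $\mathcal E$. So the weak derivatives are continuous into $\mathcal E$. By the fundamental theorem of calculus they are true derivatives. ∎

Consequently $\{F,G\}=F^{(1)}(X_G)$ is smooth, and
$$\{F,G\}^{(k)}(u_1,\dots,u_k)=\sum_{I\sqcup J=\{1,\dots,k\}}F^{(|I|+1)}\big(u_I,X_G^{(|J|)}(u_J)\big).\tag{3}$$
By rule 1 this is admissible. Hence $\mathcal F_b$ is closed under the bracket, and so is $\mathcal F_{ec}$ under (NH).

### 4.3 The Poisson identities

Leibniz's rule and compatibility with conjugation are immediate.

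Let $f$ and $h$ be b-admissible $1$-forms at a single configuration $\varphi$. We claim that
$$f(\Delta h)=-h(\Delta f).\tag{4}$$
The test sections $h_j=h\circ J_j$ form a b-admissible family over the base $\mathbb N\cup\{\infty\}$ with constant configuration $\varphi$. By rule 4, $\Delta h_j$ is bounded in $\mathcal E$, so it converges in $\mathcal E$ to $\Delta h$. Passing to the limit in $f(\Delta h_j)=-h(J_j\Delta f)$ proves (4). In particular the bracket is antisymmetric.

The Jacobi identity now follows by the computation of [BFR]. Let $F,G,H\in\mathcal F_b$, fix $\varphi$, and let the interior of $K$ contain the supports of their derivatives near $\varphi$. Define the symmetric bilinear form
$$B_G(u,v)=G^{(2)}(u,v)-\big\langle\Delta^+G^{(1)},\ \chi E^{(2)}(\chi u,\chi v)\big\rangle .$$
Formulas (2), (3) and (4) give
$$\{G,H\}^{(1)}(u)=B_G(u,X_H)-B_H(u,X_G).\tag{5}$$
Thus $\{\{G,H\},F\}=B_G(X_F,X_H)-B_H(X_F,X_G)$. The cyclic sum vanishes by symmetry of the forms $B$.

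Finally, suppose $G$ and $H$ are supported in a compact set $K_0$. By (5), their bracket is supported in $\operatorname{supp}\chi$. As $K$ shrinks to $K_0$, the sets $\hat K$ shrink to $\hat K_0$, because the causal relation is closed. This proves the support statement. ∎

## 5. Proof of Theorem A(c)

For a $k$-linear form $T$ and $B\subset\mathcal E$, write $\|T\|_B=\sup_{u\in B^k}|T(u)|$. Give $\mathcal F_b$ the following seminorms, for all $k\ge0$.

**(I)** $\sup_{0\le z\le1}\|F^{(k)}[\gamma(z)]\|_B$. Here $\gamma:\mathbb R\to\mathcal U$ is smooth and $B$ is bounded in $\mathcal E$. Seminorms of this kind were proposed in [BFR, §4.2].

**(II)** $\sup_n w_n\|F^{(k)}[\varphi_n]\|_{B_n}$. Here $\varphi_n\to\varphi$ in $\mathcal U$, each $B_n$ is bounded in $\mathcal E$, and $\bigcup_nB_n$ is bounded in $\mathcal D'_{\sigma V_\varphi}$ for some sign $\sigma$. The weights $w_n>0$ decrease faster than any power of $n$.

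These seminorms are finite on $\mathcal F_b$, and the involution is continuous. The product is jointly continuous by Leibniz's rule and the factorization $w_n=\sqrt{w_n}\sqrt{w_n}$.

**Completeness.** A Cauchy net converges pointwise to a functional $F$. By (I), it converges in $C^\infty$ along every smooth curve. On an open subset of a Fréchet space, a functional that is smooth along all smooth curves is smooth ([Fr]; see [BFR, App. A]). So $F$ is smooth.

The derivatives converge pointwise, by restriction to lines and polarization. Hence the net converges to $F$ in every seminorm, and all seminorms of $F$ are finite.

Suppose $F\notin\mathcal F_b$. After passing to a subsequence, there are $\varphi_n\to\varphi$ and probes with $|F^{(k)}[\varphi_n](u_{1,n},\dots,u_{k,n})|\ge4^n$. Take $w_n=2^{-n}$ and $B_n=\{u_{1,n},\dots,u_{k,n}\}$. The resulting seminorm (II) of $F$ is infinite, a contradiction.

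**Nuclearity.** By Pietsch's criterion [Pi, Prop. 4.1.5], it suffices to bound each defining seminorm by $\int|\lambda(F)|\,d\mu(\lambda)$, where $\mu$ is a finite measure on an equicontinuous set of linear functionals.

For $B$ bounded in $\mathcal E$, put
$$B^*=\bigcup_{i,l}2^{i+(d+1)l}\Pi_{il}B.$$
From $\Pi_{il}B$ choose a basis of its span whose determinant has at least half the supremal modulus. By Cramer's rule, every element of $\Pi_{il}B$ has coefficients of modulus at most $2$ in this basis.

Now $u=\sum\Pi_{il}u$, and each basis has at most $C2^{dl}$ elements. We obtain vectors $e_j\in B^*$ and constants $c_j\ge0$ with $\sum c_j\le C'$, such that every $u\in B$ has the form $\sum a_je_j$ with $|a_j|\le c_j$. The constant $C'$ does not depend on $B$. Therefore
$$\|T\|_B\le\sum_{j_1,\dots,j_k}c_{j_1}\cdots c_{j_k}\,|T(e_{j_1},\dots,e_{j_k})|.\tag{6}$$

For (II), apply (6) to each $B_n$ and replace the supremum over $n$ by a sum. The functionals $\sqrt{w_n}\,F^{(k)}[\varphi_n](e_{j_1},\dots,e_{j_k})$ are dominated by the seminorm (II) with data $(\sqrt{w_n},B_n^*)$. The remaining coefficients $\sqrt{w_n}\,c_{j_1}\cdots c_{j_k}$ are summable.

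For (I), combine (6) with the inequality $\sup_{[0,1]}|f|\le\int_0^1(|f|+|f'|)$. The resulting functionals are dominated by the seminorms (I) of orders $k$ and $k+1$ for the set $B^*\cup\dot\gamma([0,1])$.

**Hypocontinuity.** Let $\mathcal B\subset\mathcal F_b$ be bounded, let $G_n\in\mathcal B$, and let $\varphi_n\to\varphi$. The subsequence argument used for completeness shows that the forms $G_n^{(k)}[\varphi_n]$ are bounded on probes at $\varphi$. They are equicontinuous by the Banach–Steinhaus theorem. So, with $G_\infty=0$, they are b-admissible over $\mathbb N\cup\{\infty\}$, and Lemma 6 applies.

Given the data of a seminorm (II), put
$$B_n'=B_n\cup\big\{X_G^{(j)}[\varphi_n](u):G\in\mathcal B,\ j\le k,\ u\in B_n^j\big\}.$$
Each $B_n'$ is bounded in $\mathcal E$, and their union is bounded in $\mathcal D'_{\sigma V_\varphi}$. Indeed, boundedness can be tested on sequences along which $n$ is constant or tends to infinity, and Lemma 6 covers both cases.

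By (3), the given seminorm of $\{F,G\}$ is bounded, uniformly in $G\in\mathcal B$, by a finite sum of seminorms of $F$ with data $(w_n,B'_n)$. For (I) the argument is the same, since the sections $X_G^{(j)}[\gamma(z)](u)$ form a bounded subset of $\mathcal E$. Antisymmetry handles the other variable.

**Density.** Every seminorm involves only a compact set of configurations, so $\sum_{i\le N}\varrho_iF\to F$. We may therefore assume that $F$ extends by zero to a smooth functional on $\mathcal E$. Then $F\circ J_j$ is a smooth function of finitely many smeared fields, so it lies in $\mathcal F_{ec}$.

As $j\to\infty$, $F\circ J_j\to F$ in the seminorms (I), and hence in each single term of (II). Since $w_n\to0$, it remains to bound
$$F^{(k)}[J_j\varphi_n](J_ju_1,\dots,J_ju_k),\qquad u_i\in B_n,$$
uniformly in $j$ and $n$. If one of the two indices stays bounded, all arguments stay in compact subsets of $\mathcal E$. If both tend to infinity, then $J_j\varphi_n\to\varphi$ and the $J_ju_i$ are $\sigma$-probes at $\varphi$. In both cases the expression is bounded. ∎

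## 6. Proof of Theorem B

By rules 1 and 2, $\delta$ preserves $\mathcal K_\bullet$. It commutes with multiplication by functionals. In view of the partitions of unity $\varrho_j$, it therefore suffices to construct primitives near each $\varphi_0\in\mathcal U$.

Let $X\in\mathcal K^p_\bullet$. Continuity of $X$ and $X^{(1)}$ at $(\varphi_0,0,\dots,0)$ gives a convex neighbourhood $\mathcal O$ of $\varphi_0$ and a compact set $K_0$ such that
$$X[\varphi](\omega_1,\dots,\omega_p),\ \ \varphi\in\mathcal O,\ \text{ depends only on the restrictions of }\varphi,\omega_i\text{ to }K_0.\tag{7}$$

**Lemma 7.** *Consider the cases $\bullet\in\{b,ec\}$ of Theorem B, and let $K\subset\{|t|<T\}$. Let $\alpha$ and $\beta$ be smooth maps of $\varphi$, possibly also depending on $s\in[0,1]$, with $(\alpha,\beta)$ in the domain of $S^\pm$. Suppose their $\varphi$-derivatives are admissible after multiplication by any $\rho\in C_c^\infty(\{|t|<T\})$. Then the same holds for $\gamma=S^\pm(\alpha,\beta)$.*

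*Proof.* Take the sign $+$ and put $w=\gamma-\alpha$. Differentiate $E(\alpha+w)=E(\alpha)+\beta$ a total of $k$ times. This gives $P_\gamma w^{(k)}=N_k$ on $\{t<T\}$. Here $N_k$ is a multilinear differential expression in derivatives of $\alpha$ and $\beta$ and in the $w^{(j)}$ with $j<k$.

Both sides are supported in $J^+(K)$. Hence $\rho w^{(k)}=\rho\,\Delta^+_\gamma\rho'N_k$, where $\rho'\in C_c^\infty(\{|t|<T\})$ equals $1$ near $J^+(K)\cap J^-(\operatorname{supp}\rho)$. Since $V$ is independent of the configuration, rule 3 applies to $\Delta_\gamma^+$. The lemma follows by induction from rules 1–3. ∎

### Parts (a) and (b)

Let $\delta X=0$; for $p=0$ this is no condition.

Suppose first that $E(\varphi_0)\ne0$. Choose $h\in\mathcal D$ with $\langle h,E(\varphi)\rangle\neq0$ near $\varphi_0$, and put $Y[\varphi](\omega)=\langle h,\omega\rangle/\langle h,E(\varphi)\rangle$. Then $\delta Y=1$, so $X=\delta(Y\wedge X)$.

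Now suppose $E(\varphi_0)=0$. We use a nonlinear, localized version of the homotopy in [HRV]. Take $\chi\in C_c^\infty(M)$ equal to $1$ near $K_0$. Apply (S) with $K=\operatorname{supp}\chi\subset\{|t|<T\}$, and set
$$\gamma_s(\varphi)=S^+\big(\varphi,(s-1)\chi E(\varphi)\big),\qquad R_s=\Delta^+_{\gamma_s(\varphi)}\chi,\qquad 0\le s\le1.$$
Since $\gamma_s(\varphi_0)=\varphi_0$, these maps are defined, with $\gamma_s(\varphi)\in\mathcal O$, for all $\varphi$ near $\varphi_0$. Also $\gamma_1(\varphi)=\varphi$.

Differentiating the equation in (S) with respect to $s$ gives $P_{\gamma_s}\partial_s\gamma_s=\chi E(\varphi)$ on $\{t<T\}$, and $\partial_s\gamma_s$ is supported in $J^+(K)$. Hence, on $K_0$,
$$E(\gamma_s)=sE(\varphi),\qquad\partial_s\gamma_s=R_sE(\varphi),\qquad P_{\gamma_s}R_s\omega=\omega.\tag{8}$$

Define
$$Y[\varphi](\omega_0,\dots,\omega_p)=\sum_{i=0}^p(-1)^i\int_0^1s^p\,X^{(1)}[\gamma_s]\big(R_s\omega_i;\ \omega_0,\dots,\widehat{\omega_i},\dots,\omega_p\big)\,ds.$$
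This map is smooth. In the cases $b$ and $ec$ it is admissible, by (7), Lemma 7 and rules 1, 3 and 5.

For $p\ge1$, differentiate the identity $X[\psi](E(\psi),\dots)=0$ at $\psi=\gamma_s$ in the direction $R_s\omega_i$. By (7) and (8), for $1\le i\le p$,
$$(-1)^i\,s\,X^{(1)}[\gamma_s]\big(R_s\omega_i;\ E(\varphi),\omega_1,\dots,\widehat{\omega_i},\dots,\omega_p\big)=X[\gamma_s](\omega_1,\dots,\omega_p).$$
Setting $\omega_0=E(\varphi)$ in the definition of $Y$, we obtain for all $p\ge0$
$$(\delta Y)[\varphi](\omega_1,\dots,\omega_p)=\int_0^1\frac{d}{ds}\Big(s^pX[\gamma_s](\omega_1,\dots,\omega_p)\Big)\,ds.$$
For $p\ge1$ this says $\delta Y=X$, which proves (a).

For $p=0$ and $X=F$, it says $\delta Y=F-F\circ\gamma_0$. Suppose (N) holds. Choose $K_0$ to contain the compact set in (N), and choose $\mathcal O$ inside the neighbourhood in (N). Then $F\circ\gamma_0=0$ by (8), so $F=\delta Y$.

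Conversely, if $F=\delta X$, then (7) applied to $X$ gives (N). This proves (b).

### Part (c)

Clearly (N) implies that $F$ vanishes on solutions. Conversely, suppose $F$ vanishes on solutions and (S) holds with $T=\infty$. Let $\varphi_0$ be a solution, take $\mathcal O$ and $K_0$ from (7), and let $\chi\in C_c^\infty(M)$ equal $1$ near $\hat K_0$.

Suppose $E(\varphi)=0$ on $\operatorname{supp}\chi$, and put $\varphi_1=\varphi_0+\chi(\varphi-\varphi_0)$. Then $E(\varphi_1)$ is supported in a fixed compact set disjoint from $\hat K_0$. On that set write $1=\theta_++\theta_-$, where $\operatorname{supp}\theta_\pm$ is compact and disjoint from $J^\mp(K_0)$. Take $S^\pm$ for the compact sets $\operatorname{supp}\theta_\pm$. For $\varphi$ near $\varphi_0$,
$$\varphi_2=S^-\Big(S^+\big(\varphi_1,-\theta_+E(\varphi_1)\big),\,-\theta_-E(\varphi_1)\Big)$$
is a global solution in $\mathcal O$ that equals $\varphi$ on $K_0$. So $F(\varphi)=F(\varphi_2)=0$, and (N) holds.

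For the counterexample we use the classical averaging argument for blow-up. Let $\varphi$ be a global solution of $\partial_t^2\varphi=\nabla^2\varphi+\varphi^2$ on $\mathbb R\times\mathbb T^{d-1}$. Its spatial mean $\mu(t)$ satisfies $\mu''=\overline{\varphi^2}\ge\mu^2$.

Suppose $\mu$ is not constant. By convexity, after reversing time if necessary, $\mu(t_0)>0$ and $\mu'(t_0)>0$ for some $t_0$. For $t\ge t_0$ we then have
$$(\mu')^2\ge\mu'(t_0)^2+\tfrac23\big(\mu^3-\mu(t_0)^3\big),$$
which forces blow-up in finite time. So $\mu$ is constant, and therefore $\varphi=0$.

Take $h\in\mathcal D$ with $\int h=1$. The local functional $F(\varphi)=\int h\varphi$ vanishes on the only solution. If $F=\delta X$, then $F^{(1)}[0](u)=X[0](\Box u)$ for all $u$. Taking $u=1$ gives $1=0$. So $F$ is not in the on-shell ideal.

### Part (d)

Let $\varphi_0$ be a solution, and take $\mathcal O$ and $K_0$ from (7). Choose $a<a'<b'<b$, and let $\theta(t)$ equal $0$ for $t\le a'$ and $1$ for $t\ge b'$. Let $\chi\in C_c^\infty(M)$ equal $1$ near
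$$\big(J^-(K_0)\cap\{t\ge a\}\big)\cup\big(J^+(K_0)\cap\{t\le b\}\big).$$
Take $T>|a|,|b|$ with $\operatorname{supp}\chi\subset\{|t|<T\}$. Using (S) for the supports of $\chi\theta$ and $\chi(1-\theta)$, define for $\varphi$ near $\varphi_0$
$$\psi=S^+\big(\varphi,-\chi\theta E(\varphi)\big),\qquad\pi(\varphi)=S^-\big(\psi,-\chi(1-\theta)E(\varphi)\big).$$
By Lemma 7, $F\circ\pi$ belongs to the same class as $F$. If $E(\varphi)=0$ on $\operatorname{supp}\chi$, then $\pi(\varphi)=\varphi$. Part (b), applied on this neighbourhood, gives $F-F\circ\pi\in\delta\mathcal K^1_\bullet$.

It remains to find the support of $F\circ\pi$. Dots denote derivatives in a direction $u\in\mathcal D$. Note that $\psi=\varphi$ for $t<a'$ and $\pi=\psi$ for $t>b'$.

Suppose $\operatorname{supp}u\subset\{t>b\}$. Then $\dot\psi=\Delta^+_\psi(1-\chi)P_\varphi u$ on $\{t<T\}$. This vanishes on $\{t\le b\}$ and on $K_0$. The difference $\dot\pi-\dot\psi$ is supported in $\{t\le b'\}$ and is annihilated by $P_\pi$ on $\{t>-T\}$. It therefore vanishes on $\{t>-T\}$. So $\dot\pi=0$ on $K_0$.

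Suppose $\operatorname{supp}u\subset\{t<a\}$. Then $\dot\psi-u$ is supported in $\{t\ge a'\}$ and is annihilated by $P_\psi$ on $\{t<T\}$, so $\dot\psi=u$ there. Hence $\dot\pi=0$ for $b'<t<T$, and $\dot\pi=\Delta^-_\pi(1-\chi)P_\varphi u$ on $\{|t|<T\}$. Again this vanishes on $K_0$.

By (7), $F\circ\pi$ is supported in $\{a\le t\le b\}$. ∎

## 7. The model classes

### 7.1 Proof of Proposition 1

Under (NH), condition (C) holds for the stated cones. Under (W), a characteristic covector $(\tau,\xi)$ satisfies $\tau^2\ge c^2|\xi|^2$, where $c^2>0$ is the least eigenvalue of $W_{pp}$. So we may take $V_\varphi=\{\tau\ge c|\xi|\}$.

The rest is the classical energy method. A statement like (S) was announced in [BFR, §5].

In both classes $E(\varphi)=a(j^1\varphi)\nabla^2\varphi+b(j^1\varphi)$, where $\nabla$ now denotes the spacetime derivative. Every linear operator $A$ with such a principal part has causal Green operators. For (NH) this is [BGP, Ch. 3]. For (W), the equation is a symmetric hyperbolic system for $w$ and its first derivatives, with speeds at most $1$, and [Bä, §5] applies.

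Fix $K$ and $T$. We work on $\{t<T+1\}$ with sections supported in $J^+(K)$. Write $\|\cdot\|_{k,\tau}$ for the $H^k$ norm on $\{t<\tau\}$, and put $t_0=\min_Kt$. The basic energy inequality gives
$$\|w\|^2_{1,\tau}\le C\int_{t_0}^\tau\|Aw\|^2_{0,s}\,ds.\tag{9}$$

For $v$ small in $C^2$, write $E(\varphi+v)-E(\varphi)=A_{\varphi,v}v$, where
$$A_{\varphi,v}w=a\big(j^1(\varphi+v)\big)\nabla^2w+e(j^2\varphi,j^1v)\,j^1w,$$
$e$ is smooth, and $A_{\varphi,0}=P_\varphi$. Commute $k-1$ derivatives through $A_{\varphi,v}$. Apply (9), the Moser product, commutator and composition estimates [Ta, Ch. 13, §3], and Gronwall's lemma. The result is
$$\|w\|^2_{k,\tau}\le C_k\int_{t_0}^\tau\Big(\|A_{\varphi,v}w\|^2_{k-1,s}+\big(1+\|v\|^2_{k,s}\big)\|w\|^2_{C^2(t<s)}\Big)\,ds,\tag{10}$$
with $C_k$ locally bounded in $\varphi$.

For $v=0$, Sobolev embedding and Gronwall's lemma turn (10) into locally uniform bounds on $\Delta^+_\varphi$ in all high Sobolev norms. Together with the resolvent identity, these give (G).

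Fix $k_0>d/2+2$. If $\|v\|_{k_0}\le\epsilon$, then (10) gives $\|w\|_{k_0}\le C\|A_{\varphi,v}w\|_{k_0-1}$. So, for $(\varphi,f)$ near $(\varphi_0,0)$, the retarded iteration
$$v_0=0,\qquad A_{\varphi,v_n}v_{n+1}=f$$
stays in the ball $\|v\|_{k_0}\le\epsilon$.

For any $k$, put $y_n(\tau)=1+\|v_n\|^2_{k,\tau}$. By (10), $y_{n+1}(\tau)\le1+C'_k\int_{t_0}^\tau y_n$. Hence $y_n(\tau)\le e^{C'_k(\tau-t_0)}$. By (9),
$$\|v_{n+1}-v_n\|^2_{1,\tau}\le C\int_{t_0}^\tau\|v_n-v_{n-1}\|^2_{1,s}\,ds.$$
So $v_n$ converges in $H^1$, and by interpolation in every $H^k$. The limit $v$ solves $E(\varphi+v)=E(\varphi)+f$.

The same difference estimate, with interpolation, shows that $v$ depends continuously on $(\varphi,f)$. Put $\psi=\varphi+v$. The difference quotients of $v$ in a direction $(u,h)$ solve linear equations of the above type, whose coefficients and sources converge in $C^\infty$. They therefore converge to the retarded solution of
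$$P_\psi\dot v=h+(P_\varphi-P_\psi)u.$$
This formula and the resolvent identity give smoothness of $v$ by induction.

Finally set $S^+=\varphi+\theta(t)v$, where $\theta=1$ for $t\le T$ and $\theta=0$ for $t\ge T+\frac12$. Shrink the neighbourhood so that $S^+$ takes values in $\mathcal U$. Reversing time gives the advanced statements. ∎

### 7.2 Why the cones must be adapted to the field

On two-dimensional Minkowski space take the Lagrangian $-\frac12\ell(Y)$, where
$$Y=g^{-1}(d\varphi,d\varphi),\qquad\ell(Y)=Y-\tfrac14\sqrt{1+Y^2}.$$
Then $\ell'\ge\frac34$, $\ell''<0$ and $\ell'+2Y\ell''\ge\frac12$. The metric of the linearized operator is given by
$$\ell'\,\hat g_\varphi=g+\kappa\,d\varphi\otimes d\varphi,\qquad\kappa=\frac{-2\ell''}{\ell'+2Y\ell''}>0.$$
Since $1+\kappa Y>0$, this metric is Lorentzian, and its timelike vectors are $g$-timelike. So (NH) holds on all of $\mathcal E$.

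At the solution $\varphi=t$, the operator $P_\varphi$ is a constant multiple of $\partial_t^2-c^2\partial_x^2$, with $0<c<1$. Put $p=x-ct$ and $q=x+ct$. Take $\eta\in C_c^\infty(\mathbb R)$ with $\int\eta=1$, and let $F$ and $G$ be the linear functionals with densities $\delta(p)\eta(q)$ and $\delta'(p)\eta(q)$. The covector $dp$ is $g$-spacelike. So both functionals are microcausal, and even equicausal, with respect to $g$.

The convolution kernel of $\Delta_\varphi$ is a multiple of $\operatorname{sgn}q-\operatorname{sgn}p$. Hence $\Delta_\varphi G^{(1)}$ is a nonzero multiple of $\delta(p)$, and the bracket would contain $\delta(p)^2$. If $\delta$ is mollified at scale $\epsilon$, the bracket diverges like $\epsilon^{-1}$.

Thus the uniformity condition of [HRV] alone does not repair the theorem of [BFR]. Moreover, as $d\varphi$ becomes large and null, the causal covector cones of $\hat g_\varphi$ open up to a half-plane. No fixed pointed closed cone contains them all. Theorem A applies to this theory with the field-dependent cones $V_\varphi$.
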